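# Quasi-tilting subcategories of extended hearts and silting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Zhou put contravariantly finite $(d+1)$-term silting subcategories in bijection with AIR tilting subcategories, which are defined by the existence of a suitable presentation. We describe the image of this correspondence without presentations. When the heart has projective covers, all $(d+1)$-term silting subcategories correspond bijectively to the quasi-tilting subcategories satisfying one finiteness condition. For finite-dimensional algebras and proper non-positive dg algebras this condition is automatic, so quasi-tilting and AIR tilting coincide for every $d$. Over an arbitrary ring we determine the exact obstruction. We then classify the commutative rings over which finendo quasi-tilting implies AIR tilting. We also show that, for an idempotent ideal $I$ of any ring $R$, the module $R/I$ is silting only if $I$ is the trace of a projective module.

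## 1. Introduction

### Setting

Let $\mathcal D$ be a triangulated category. Subcategories are full and closed under finite sums and summands. We write $\mathcal X^{\perp_{>0}}=\{Y:\operatorname{Hom}(\mathcal X,Y[i])=0\text{ for }i>0\}$, and similarly $\mathcal X^{\perp_{<0}}$.

Let $\mathcal P$ be a contravariantly finite presilting subcategory such that $(\mathcal D^{\le0},\mathcal D^{\ge0})=(\mathcal P^{\perp_{>0}},\mathcal P^{\perp_{<0}})$ is a t-structure, with heart $\mathcal H$. Fix $d\ge1$ and put
$$\mathcal E=\mathcal D^{[-d+1,0]},\qquad \mathcal N=\mathcal D^{\le -d},\qquad h=\sigma^{\ge -d+1}\colon\mathcal D^{\le0}\to\mathcal E,\qquad b=H^{-d+1}.$$

Write $\mathcal X^{[p,q]}=\mathcal X[p]*\cdots*\mathcal X[q]$. A *presentation* of $X\in\mathcal E$ is an object $V\in\mathcal P^{[0,d]}$ with $hV\cong X$. A *$(d+1)$-term silting subcategory* is a presilting $\mathcal S\subseteq\mathcal P^{[0,d]}$ with $\operatorname{thick}\mathcal S=\operatorname{thick}\mathcal P$. Put
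$$\Phi(\mathcal S)=\operatorname{add}h\mathcal S .$$

For $\mathcal M\subseteq\mathcal E$, define $\operatorname{Fac}_0\mathcal M=\mathcal E$ and $\operatorname{Fac}_{s+1}\mathcal M=\mathcal E\cap\big(\mathcal M*(\operatorname{Fac}_s\mathcal M)[1]\big)$. Write $\mathcal T=\operatorname{Fac}_d\mathcal M$. Following [WZ], $\mathcal M$ is

- *quasi-tilting* if $\operatorname{Hom}(\mathcal M,\mathcal T[1])=0$ and $\mathcal T=\operatorname{Fac}_{d+1}\mathcal M$;
- *AIR tilting* if $\mathcal M=\operatorname{add}h\mathcal S$ and $\mathcal T=\mathcal S^{\perp_{>0}}\cap\mathcal E$ for some $\mathcal S\subseteq\mathcal P^{[0,d]}$ that is contravariantly finite in $\mathcal D$.

### Previous results

Assume also that $\operatorname{Hom}(\mathcal P,\mathcal P[i])=0$ for $i\ll0$. The main theorem of Wei and Zhou [WZ, Theorem 2.8] says that $\Phi$ is a bijection from the $(d+1)$-term silting subcategories that are contravariantly finite in $\mathcal D$ to the AIR tilting subcategories. It extends work of Gupta [G] and Zhou [Z].

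Huang and Zhang [HZ] give a bijection with functorially finite $s$-torsion pairs. They assume that $\mathcal D$ is Krull–Schmidt and that all $(d+1)$-term silting subcategories are contravariantly finite.

AIR tilting implies quasi-tilting [WZ, Proposition 3.2]. (A sentence in §5 of that paper misprints the direction of this implication.) The converse results I know for these module-theoretic settings concern $d=1$:

- The converse holds for finitely generated modules over finite-dimensional algebras (Wei [W]).
- Finendo quasi-tilting modules are equivalent to silting modules over right perfect and right hereditary rings (Breaz–Žemlička [BŽ]). For left noetherian rings this follows from Angeleri Hügel–Hrbek [AH].
- This fails over some rings with idempotent ideals [AH, BŽ].
- For an idempotent ideal $I$, the module $R/I$ is silting if $I$ is the trace of a projective module. The converse holds when $R/I$ has a projective cover (Argudín-Monroy–Bravo–Parra [ABP]).

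For general $d$, [WZ, §4] treats the special case where $\mathcal T$ contains all injectives of $\mathcal E$, under additional approximation hypotheses.

### New results

Consider the following condition on $\mathcal M$.

> **(F)** For each $P\in\mathcal P$, among the kernels of morphisms $H^0P\to bT$ with $T\in\mathcal T$ there is a smallest one.

Say that $\mathcal P$ *has covers* if every $Y\in\mathcal H$ admits a right minimal epimorphism $H^0Q\to Y$ with $Q\in\mathcal P$. This holds whenever $\mathcal P$ is Krull–Schmidt, by taking minimal right $\mathcal P$-approximations.

**Theorem A.**
1. *The map $\Phi$ is injective on all $(d+1)$-term silting subcategories. Each $\Phi(\mathcal S)$ is quasi-tilting and satisfies (F).*
2. *If $\mathcal P$ has covers, then $\Phi$ is a bijection*
$$\{(d+1)\text{-term silting subcategories}\}\longrightarrow\{\text{quasi-tilting subcategories of }\mathcal E\text{ satisfying (F)}\}.$$

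Neither contravariant finiteness of $\mathcal S$ nor vanishing of negative extensions of $\mathcal P$ is assumed.

For a ring $R$ we use right modules and take $\mathcal D=D(\operatorname{Mod}R)$ and $\mathcal P=\operatorname{Add}R$. An object $M\in\mathcal E$ is quasi-tilting if $\mathcal M=\operatorname{Add}M$ is. We call it *finendo* if $\mathcal T$ is closed under products. For $d=1$ this is the usual notion.

**Corollary B.**
1. *Let $\mathcal D$ be Hom-finite and Krull–Schmidt over a field, and let $\mathcal P=\operatorname{add}G$ for an object $G$. Then a subcategory of $\mathcal E$ is AIR tilting if and only if it is quasi-tilting, and $\Phi$ is a bijection onto all quasi-tilting subcategories. This applies to finite-dimensional algebras and to proper non-positive dg algebras.*
2. *Over a right perfect ring, $\operatorname{Add}M$ is AIR tilting if and only if $M$ is finendo quasi-tilting. Over a right artinian ring, "finendo" can be omitted.*

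In (1), $\mathcal M$ is not assumed to have an additive generator, and $\mathcal T$ is not assumed to be functorially finite.

Over an arbitrary ring, put
$$I=\bigcap_{T\in\mathcal T}\operatorname{ann}_R(bT).$$
Call a left ideal $L$ *null* if the canonical map $H^{-d+1}(T)\otimes_RL\to H^{-d+1}(T\otimes^{\mathbf L}_RL)$ is zero for all $T\in\mathcal T$. For $d=1$ we have $I=\operatorname{ann}M$, and $L$ is null exactly when $M\otimes_RL=0$.

**Theorem C.** *Let $R$ be any ring and $M\in\mathcal E$. Then $\operatorname{Add}M$ is AIR tilting if and only if $M$ is finendo quasi-tilting and $I$ is a sum of finitely generated null left ideals.*

*For finendo quasi-tilting $M$, the last condition holds whenever $I$ is finitely generated as a left ideal. In particular it holds when $R$ is left noetherian.*

**Theorem D.** *Let $R$ be commutative and $d\ge1$. The following are equivalent.*
1. *$\operatorname{Add}M$ is AIR tilting for every finendo quasi-tilting $M\in\mathcal E$.*
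2. *For every prime $\mathfrak p$, the only idempotent ideals of $R_{\mathfrak p}$ are $0$ and $R_{\mathfrak p}$.*

**Corollary E.** *Let $I$ be an idempotent ideal of any ring $R$. Then $R/I$ is a silting right module if and only if $I$ is the trace of a projective right module.*

To my knowledge, the criterion in Theorem C, Theorem D and the "only if" part of Corollary E are new even for $d=1$. For pairs $(\mathcal D,\mathcal P)$ that neither have covers nor come from a ring, we obtain only Theorem A(1) and the criterion of Proposition 2.3.

## 2. Intermediate classes

The *fibre* of a morphism is its cone shifted by $[-1]$. We use the following standard facts.

**(S1)** For $P\in\mathcal P$ and $X\in\mathcal D$, truncation gives $\operatorname{Hom}(P[i],X)=\operatorname{Hom}_{\mathcal H}(H^0P,H^{-i}X)$. Thus cohomology detects membership in $\mathcal D^{\le n}$ and $\mathcal D^{\ge n}$. Also $\operatorname{Hom}(B[d-1],X)=\operatorname{Hom}(B,bX)$ for $B\in\mathcal H$ and $X\in\mathcal E$.

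**(S2)** For $n\ge0$, iterated approximation gives $\mathcal D^{\le0}=\mathcal P^{[0,n]}*\mathcal D^{\le-n-1}$. The class $\mathcal P^{[0,n]}$ is closed under summands [IY, Proposition 2.7]. Hence it consists of the $X\in\mathcal D^{\le0}$ with $\operatorname{Hom}(X,\mathcal D^{\le-n-1})=0$. In particular, if $V\in\mathcal P^{[0,d]}$ and $X\in\mathcal D^{\le0}$, every morphism $V\to hX$ lifts to $X$.

**(S3)** If $\mathcal S$ is $(d+1)$-term silting, then $\mathcal P\subseteq\mathcal S^{[-d,0]}$ [AMY, Lemma 3.7] and $\operatorname{thick}\mathcal P\cap\mathcal S^{\perp_{>0}}=\bigcup_n\mathcal S^{[0,n]}$ [AI, Proposition 2.23]. An inclusion between silting subcategories is an equality [AI, Theorem 2.18].

**(S4)** The fibre of a morphism in $\mathcal E$ lies in $\mathcal D^{\ge-d+1}$.

Call a subcategory $\mathcal U$ *intermediate* if $\mathcal N\subseteq\mathcal U\subseteq\mathcal D^{\le0}$ and $\mathcal U$ is closed under extensions and $[1]$. An object $X\in\mathcal D^{\le0}$ then lies in $\mathcal U$ if and only if $hX$ does. For such $\mathcal U$ we always write
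$$\mathcal A=\{A\in\mathcal D:\operatorname{Hom}(A,\mathcal U[1])=0\}.$$

Part (a) of the next lemma is contained in [WZ, Theorem 3.3]. We include a proof because our hypotheses are weaker.

**Lemma 2.1.** *Let $\mathcal M$ be quasi-tilting, and put $\mathcal U=\mathcal U_{\mathcal M}=\{X\in\mathcal D^{\le0}:hX\in\mathcal T\}$.*

(a) *$\mathcal T$ is closed under extensions and summands, and $\mathcal M=\{X\in\mathcal T:\operatorname{Hom}(X,\mathcal T[1])=0\}$.*

(b) *If $U\in\mathcal U$ and $U\to X$ induces isomorphisms on $H^i$ for $i>-d+1$ and an epimorphism on $b$, then $X\in\mathcal U$.*

(c) *If $X\to Y\xrightarrow{p}Z\to X[1]$ is a triangle with $X,Z\in\mathcal U$, then the fibre of $hp$ lies in $\mathcal T$.*

(d) *$\mathcal U$ is intermediate.*

*Proof.* We have $\mathcal T\subseteq\mathcal M*\mathcal T[1]$. Conversely, by induction,
$$\mathcal C\subseteq\mathcal E\ \text{ and }\ \mathcal C\subseteq\mathcal M*\mathcal C[1]\quad\Longrightarrow\quad\mathcal C\subseteq\operatorname{Fac}_s\mathcal M\ \text{ for all }s.\tag{2.1}$$
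This implication holds for any subcategory $\mathcal M\subseteq\mathcal E$.

(a) The triangles defining $\mathcal T*\mathcal M$ split, so
$$\mathcal T*\mathcal T\subseteq\mathcal T*\mathcal M*\mathcal T[1]\subseteq\mathcal T*\mathcal T[1]\subseteq\mathcal M*(\mathcal T*\mathcal T)[1].$$
By (2.1), $\mathcal T$ is closed under extensions.

Let $Z=X\oplus Y\in\mathcal T$, say $Z\in\mathcal M*Z'[1]$ with $Z'\in\mathcal T$. Since $X\in Z*Y[1]$, we have $X\in\mathcal M*X'[1]$ for some $X'\in Z'*Y$. Then $X'\oplus X\in Z'*Z\subseteq\mathcal T$. So (2.1) applies to the class of summands of objects of $\mathcal T$. The description of $\mathcal M$ follows from $\mathcal T\subseteq\mathcal M*\mathcal T[1]$.

(b) For $j\ge1$ we have $\mathcal T*\mathcal D^{\le-j}\subseteq\mathcal M*(\mathcal T*\mathcal D^{\le-j+1})[1]$. Induction and (S4) give $\mathcal E\cap(\mathcal T*\mathcal D^{\le-j})\subseteq\operatorname{Fac}_j\mathcal M$. The cone of $hU\to hX$ lies in $\mathcal N$, so the case $j=d$ gives $hX\in\mathcal T$.

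(c) Let $W$ be the fibre of $hp$. Complete the truncation maps to a morphism of triangles, with first component $X\to W$. The long exact sequences show that $X\to W$ satisfies the hypothesis of (b). Hence $W\in\mathcal U$, and $W\in\mathcal T$ by (S4).

(d) Closure under extensions and summands follows from (a) and (c). Let $X\in\mathcal U$. Then $X_1=\sigma^{\ge-d+2}X\in\mathcal T$ by (b), and
$$h(X[1])=X_1[1]\in\mathcal E\cap\mathcal T[1]\subseteq\operatorname{Fac}_{d+1}\mathcal M=\mathcal T.\qquad\square$$

**Lemma 2.2.** *An intermediate class $\mathcal U$ equals $\mathcal S^{\perp_{>0}}$ for some $(d+1)$-term silting $\mathcal S$ if and only if $\mathcal U\subseteq\mathcal A*\mathcal U[1]$. In that case $\mathcal S=\mathcal A\cap\mathcal U$ and $\mathcal U=\mathcal S*\mathcal U[1]$.*

*Proof.* Let $\mathcal S$ be $(d+1)$-term silting. By (S2) and (S3), $\mathcal U=\mathcal S^{\perp_{>0}}$ is intermediate. For $X\in\mathcal U$, take a triangle $N\to V\to X\to N[1]$ with $V\in\mathcal P^{[0,d]}$ and $N\in\mathcal N$. Then $V\in\mathcal U$, so (S3) gives
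$$\mathcal S^{\perp_{>0}}=\bigcup_n\mathcal S^{[0,n]}*\mathcal N[1].\tag{2.2}$$
Hence $\mathcal U=\mathcal S*\mathcal U[1]$, and therefore $\mathcal A\cap\mathcal U=\mathcal S$.

Conversely, suppose $\mathcal U\subseteq\mathcal A*\mathcal U[1]$ and put $\mathcal S=\mathcal A\cap\mathcal U$. It is presilting, and lies in $\mathcal P^{[0,d]}$ by (S2). Since $\mathcal U$ is closed under extensions, $\mathcal U\subseteq\mathcal S*\mathcal U[1]$. Iterating gives
$$\mathcal P[d]\subseteq\mathcal U\subseteq\mathcal S^{[0,d]}*\mathcal U[d+1].$$
As $\operatorname{Hom}(\mathcal P[d],\mathcal U[d+1])=0$, we get $\mathcal P\subseteq\operatorname{thick}\mathcal S$. So $\mathcal S$ is silting. Clearly $\mathcal U\subseteq\mathcal S^{\perp_{>0}}$, and (2.2) gives the reverse inclusion. $\square$

**Proposition 2.3.** *If $\mathcal S$ is $(d+1)$-term silting, then $\Phi(\mathcal S)$ is quasi-tilting and $\mathcal U_{\Phi(\mathcal S)}=\mathcal S^{\perp_{>0}}$. A quasi-tilting $\mathcal M$, with $\mathcal U=\mathcal U_{\mathcal M}$, lies in the image of $\Phi$ if and only if*
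$$\mathcal M\cup\mathcal P[d]\subseteq\mathcal A*\mathcal U[1].$$

*Proof.* Put $\mathcal M=\Phi(\mathcal S)$, $\mathcal V=\mathcal S^{\perp_{>0}}$ and $\mathcal C=\mathcal V\cap\mathcal E$. Then $\mathcal M\subseteq\mathcal C$ and $\operatorname{Fac}_d\mathcal M\subseteq\mathcal M^{[0,d-1]}*\mathcal E[d]\subseteq\mathcal V$.

For $T\in\mathcal C$, choose $S\to T$ with $S\in\mathcal S$ and cone in $\mathcal V[1]$. The induced map $hS\to T$ has cone in $\mathcal V[1]*\mathcal N[2]\subseteq\mathcal V[1]$. By (S4), $\mathcal C\subseteq\mathcal M*\mathcal C[1]$. So (2.1) gives $\mathcal C=\operatorname{Fac}_d\mathcal M=\operatorname{Fac}_{d+1}\mathcal M$. Since $hS\in S*\mathcal N[1]$ for $S\in\mathcal S$, we also have $\operatorname{Hom}(\mathcal M,\mathcal C[1])=0$. This proves the first claim.

By Lemma 2.1(a), a quasi-tilting $\mathcal M$ is determined by $\mathcal U=\mathcal U_{\mathcal M}$. By Lemma 2.2, it therefore lies in the image of $\Phi$ exactly when $\mathcal U\subseteq\mathcal A*\mathcal U[1]$. The latter class is closed under extensions, because $\operatorname{Hom}(\mathcal A,\mathcal U[2])=0$. The second claim now follows from
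$$\mathcal U=\mathcal N*\mathcal T\subseteq\mathcal P[d]*\mathcal N[1]*\mathcal M*\mathcal T[1].\qquad\square$$

**Proof of Theorem A(1).** The subcategory $\Phi(\mathcal S)$ determines $\mathcal U$, hence $\mathcal S=\mathcal A\cap\mathcal U$. For (F), take a triangle $P[d-1]\to U\to S\to P[d]$ with $U\in\mathcal U$ and $S\in\mathcal S$. Every morphism from $P[d-1]$ to an object of $\mathcal T$ factors through $U$. So the kernel of $H^0P\to bU=b(hU)$ is the smallest one. $\square$

## 3. Hearts with projective covers

In the next lemma, and in the proof of Theorem A(2), $\mathcal M$ is quasi-tilting and satisfies (F). For $P\in\mathcal P$, let $\overline P$ be the quotient of $H^0P$ by the smallest kernel in (F).

**Lemma 3.1.** *There is a triangle*
$$\overline P[d-1]\xrightarrow{\ \bar f\ }T_P\to M_P\to\overline P[d]$$
*with $T_P\in\mathcal T$ and $M_P\in\mathcal M$. The composite $P[d-1]\to\overline P[d-1]\to T_P$ is a left $\mathcal T$-approximation.*

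*Proof.* Choose a monomorphism $\overline P\to bT$ with $T\in\mathcal T$, and let $Z$ be the cone of $\overline P[d-1]\to T$. Then $Z\in\mathcal E$, and $Z\in\mathcal T$ by Lemma 2.1(b). Choose $M_P\to Z$ with $M_P\in\mathcal M$ and fibre $Z'\in\mathcal T$. Pulling back along this map gives the triangle, with $T_P\in Z'*T\subseteq\mathcal T$.

A morphism from $P[d-1]$ to an object of $\mathcal T$ factors through $\overline P[d-1]$ by (S1). It then extends along $\bar f$, since $\operatorname{Hom}(M_P,\mathcal T[1])=0$. $\square$

**Lemma 3.2.** *Suppose $\mathcal P$ has covers. Every $X\in\mathcal E$ has a presentation $V$ with the following property: a morphism $p\colon E\to V$ with $E\in\mathcal D^{\le0}$ is a split epimorphism whenever $hp$ is.*

We call such a presentation *minimal*.

*Proof.* Take a triangle $X_0\to X\to N\to X_0[1]$ with $X_0\in\mathcal P^{[0,d-1]}$ and $N\in\mathcal N$. Choose $q\colon Q[d]\to N$ with $Q\in\mathcal P$ and $H^{-d}(q)$ a right minimal epimorphism. Its cone lies in $\mathcal N[1]$.

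Pulling back along $q$ gives a triangle $X_0\to V\xrightarrow{\pi}Q[d]\to X_0[1]$ and a morphism $v\colon V\to X$ with fibre in $\mathcal N$, such that $q\pi$ factors through $v$. Thus $V$ is a presentation of $X$.

Let $g\in\operatorname{End}V$ satisfy $vg=v$. Then $g-1$ factors through an object of $\mathcal N$, so it vanishes on $X_0$. Hence $g=1+\theta\pi$ for some $\theta\colon Q[d]\to V$. Since $\operatorname{Hom}(Q[d],X)=0$, we have $q\pi\theta=0$. By minimality of $q$ and (S1), $1+\pi\theta$ is invertible. Therefore $g=1+\theta\pi$ is invertible.

If $hp$ has a section, lift it by (S2) to $s\colon V\to E$. Then $h(ps)=1$, so $ps$ is invertible. $\square$

**Proof of Theorem A(2).** We verify the criterion of Proposition 2.3 for $\mathcal U=\mathcal U_{\mathcal M}$.

*Objects of $\mathcal M$.* Let $V$ be a minimal presentation of $M\in\mathcal M$. Given $\alpha\colon V\to U[1]$ with $U\in\mathcal U$, form a triangle $U\to E\xrightarrow{p}V\xrightarrow{\alpha}U[1]$. The fibre of $hp\colon hE\to M$ lies in $\mathcal T$ by Lemma 2.1(c), so $hp$ splits. Hence $p$ splits and $\alpha=0$. Thus $V\in\mathcal A$, and $M\in V*\mathcal N[1]\subseteq\mathcal A*\mathcal U[1]$.

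*Objects of $\mathcal P[d]$.* Let $P\in\mathcal P$, and let $V$ be a minimal presentation of $T_P$. By (S1), $\operatorname{Hom}(P[d-1],X)=\operatorname{Hom}(P[d-1],hX)$ for $X\in\mathcal D^{\le0}$. Together with (S2), this shows that the approximation of Lemma 3.1 lifts to a left $\mathcal U$-approximation $f\colon P[d-1]\to V$. Form a triangle
$$P[d-1]\xrightarrow{f}V\xrightarrow{c}C\to P[d].$$
Since $P[d]\in C*V[1]$, it suffices to prove $C\in\mathcal A$.

Let $\alpha\colon C\to U[1]$ with $U\in\mathcal U$. Form triangles
$$U\to E\xrightarrow{p}V\xrightarrow{\alpha c}U[1],\qquad W\to hE\xrightarrow{hp}T_P\xrightarrow{\delta}W[1].$$
By Lemma 2.1, $W$ and $hE$ lie in $\mathcal T$. Since $\alpha cf=0$, we can write $f=pf'$. The map $b(f')\colon H^0P\to bE$ factors through $\overline P$. By (S1), $\bar f$ therefore factors through $hp$, so $\delta\bar f=0$.

It follows that $\delta$ factors through $M_P$, whence $\delta=0$. By minimality $p$ splits, so $\alpha c=0$. Thus $\alpha$ is a composite $C\to P[d]\to U[1]$. The second map factors through $f[1]$, so $\alpha=0$. $\square$

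**Remark 3.3.** Over a ring, suppose $\mathcal S$ is $(d+1)$-term silting and $\mathcal U=\mathcal S^{\perp_{>0}}$ is closed under coproducts. Then so is $\mathcal S=\mathcal A\cap\mathcal U$. Choose $S\in\mathcal S$ with $R\in\operatorname{thick}S$. Then $\operatorname{Add}S\subseteq\mathcal S$ is silting, so $\mathcal S=\operatorname{Add}S$ by (S3). In particular $\mathcal S$ is contravariantly finite.

For quasi-tilting $\mathcal M=\operatorname{Add}M$, the classes $\mathcal T$ and $\mathcal U_{\mathcal M}$ are closed under coproducts. Hence $\operatorname{Add}M$ is AIR tilting exactly when it lies in the image of $\Phi$.

Also, (F) then says exactly that $R/I$ embeds in $bT$ for some $T\in\mathcal T$. Indeed, this is (F) for $P=R$, and coproducts give the general case, with $\overline P=P/PI$. If $M$ is finendo, such an embedding is obtained by taking a product.

**Proof of Corollary B.** AIR tilting subcategories are quasi-tilting and lie in the image of $\Phi$ by [WZ, Proposition 3.2 and Theorem 2.8]. The proofs of these implications do not use the vanishing of negative extensions of $\mathcal P$.

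(1) The functor $\operatorname{Hom}(G,-)$ is exact and faithful on $\mathcal H$ and takes finite-dimensional values. So the objects of $\mathcal H$ have finite length. The kernels in (F) are closed under finite intersections, so (F) is automatic. Theorem A now gives the bijection. By (S3), every silting $\mathcal S$ equals $\operatorname{add}S$ for any $S\in\mathcal S$ with $G\in\operatorname{thick}S$. It is therefore contravariantly finite, and $\Phi(\mathcal S)$ is AIR tilting by Proposition 2.3.

(2) The class $\mathcal S^{\perp_{>0}}\cap\mathcal E$ is closed under products, which gives necessity. Over a right perfect ring $\mathcal P$ has covers, so Theorem A and Remark 3.3 give sufficiency. Over a right artinian ring, (F) for $P=R$ follows from the descending chain condition. $\square$

## 4. Arbitrary rings

We represent objects of $\mathcal P^{[0,d]}$ by complexes of projectives in degrees $[-d,0]$. We represent objects $T\in\mathcal E$ by complexes in degrees $[-d+1,0]$, so that $bT\subseteq T^{-d+1}$.

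A presentation $V$ of $T$ extends to a projective resolution of $T$. Hence a left ideal $L$ is null if and only if
$$Z^{-d+1}(V)\,L\subseteq\partial(V^{-d}L)\tag{4.1}$$
for all presentations $V$ of objects of $\mathcal T$, where $Z^{-d+1}$ denotes cycles. Null left ideals lie in $I$, and sums of null left ideals are null.

The first lemma is an instance of the small object argument of Eklof and Trlifaj [ET].

**Lemma 4.1.** *Let $\mathcal G\subseteq\mathcal P^{[0,d]}$ be a set containing $R$, and suppose that $\mathcal U=\mathcal G^{\perp_{>0}}$ is closed under coproducts. Then $\mathcal U=S^{\perp_{>0}}$ for some $S$ with $\operatorname{Add}S$ a $(d+1)$-term silting subcategory.*

*Proof.* The class $\mathcal U$ is intermediate. Given $X\in\mathcal U$, put $Y_0=X[-1]$. Let $Y_{\gamma+1}$ be the mapping cone of the sum of all chain maps $G[-i]\to Y_\gamma$ with $G\in\mathcal G$ and $i>0$. Take unions at limit ordinals.

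Let $\lambda$ be an infinite regular cardinal exceeding the cardinalities of all $G\in\mathcal G$. Every chain map $G[-i]\to Y_\lambda$ factors through an earlier stage, so it is null-homotopic. Thus $Y_\lambda\in\mathcal U$.

The quotient $Y_\lambda/Y_0$ is degreewise projective and has a continuous filtration with factors that are sums of complexes $G[1-i]\in\mathcal A$. For $B$ degreewise projective and $U$ homotopically injective, $\operatorname{Hom}_{\mathcal D}(B,U[1])$ equals $\operatorname{Ext}^1(B,U)$ in the category of complexes. Eklof's lemma, that $\ker\operatorname{Ext}^1(-,U)$ is closed under transfinite extensions, gives $Y_\lambda/Y_0\in\mathcal A$. Hence $X\in\mathcal A*\mathcal U[1]$. Apply Lemma 2.2 and Remark 3.3. $\square$

In Lemmas 4.2–4.5, $\mathcal M=\operatorname{Add}M$ is quasi-tilting and satisfies (F), and $\mathcal U=\mathcal U_{\mathcal M}$. Write $\overline N=N/NI$ for a module $N$. We use two facts repeatedly.

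- Every projective $\overline R$-module embeds in $bT$ for some $T\in\mathcal T$.
- If $T\in\mathcal T$ and $B\subseteq bT$ is a submodule, then the quotient complex $T/B$ lies in $\mathcal T$, by Lemma 2.1(b).

**Lemma 4.2.** *The ideal $I$ is null.*

*Proof.* Let $V$ be a presentation of an object of $\mathcal T$. Choose $T\in\mathcal T$ and $\iota\colon V^{-d}\to bT$ with kernel $V^{-d}I$. Let $E$ be the complex $V\oplus T$ with the differential on $V^{-d}$ changed to $(\partial,\iota)$. It is an extension of $V$ by $T$, so $E\in\mathcal U$ and $I$ kills $bE$.

For $z\in Z^{-d+1}(V)$ and $x\in I$, we therefore have $(zx,0)=(\partial u,\iota u)$ for some $u\in V^{-d}$. Then $u\in V^{-d}I$, which is (4.1). $\square$

**Lemma 4.3.** *Let $C$ be a presentation of an object $M'\in\mathcal M$. Put $K=H^{-d}C\subseteq C^{-d}$, and let $\widetilde K$ be the image of $K$ in $\overline{C^{-d}}$.*

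(a) *$\widetilde K$ is a direct summand of $\overline{C^{-d}}$.*

(b) *After replacing $C$ by $C\oplus F[d]$ for a suitable free module $F$, there are a free module $Q$ and a map $\phi\colon C^{-d}\to Q$ inducing an isomorphism $\widetilde K\to\overline Q$.*

(c) *For any such $\phi$, the fibre of $\phi\colon C\to Q[d]$ lies in $\mathcal A\cap\mathcal P^{[0,d]}$.*

*Proof.* (a) Put $\Omega=\partial(C^{-d})\cong C^{-d}/K$, so that $\overline\Omega=\overline{C^{-d}}/\widetilde K$. We show that $\overline\Omega$ is projective over $\overline R$. Let $C'$ be the subcomplex of $C$ consisting of the terms in degrees $>-d$. There is a triangle $\Omega[d-1]\to C'\to M'\to\Omega[d]$.

Write $\overline\Omega=\overline F/B$ with $F$ free, and embed $\overline F$ in $bT$ with $T\in\mathcal T$. The map $\Omega\to\overline F/B\subseteq b(T/B)$ extends to $C'\to T/B$, because $\operatorname{Hom}(M',(T/B)[1])=0$. This extension lifts to $C'\to T$, because $\operatorname{Hom}(C',B[d])=0$. The resulting map $\Omega\to bT$ has image in $\overline F$ and induces a section of $\overline F\to\overline\Omega$. (For $d=1$ a related lifting argument appears in [BŽ].)

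(b) The replacement changes $\widetilde K$ into $\widetilde K\oplus\overline F$. For large $F$ this is free over $\overline R$, by (a) and the Eilenberg swindle. Lift a retraction $\overline{C^{-d}}\to\widetilde K\cong\overline Q$ to obtain $\phi$.

(c) Let $T\in\mathcal T$. By the triangle $K[d]\to C\to M'\to K[d+1]$, the restriction map
$$\rho\colon\operatorname{Hom}(C,T[1])\to\operatorname{Hom}(K,bT)$$
is injective. Applying this to $T/bT$ gives $\operatorname{Hom}(C,(T/bT)[1])=0$. So every morphism $C\to T[1]$ factors through $(bT)[d]$, and hence comes from a map $C^{-d}\to bT$. By (a), the image of $\rho$ is therefore $\operatorname{Hom}(\widetilde K,bT)$.

Consequently
$$\phi^*\colon\operatorname{Hom}(Q[d],U[1])\to\operatorname{Hom}(C,U[1])$$
is bijective for $U\in\mathcal T$. By (S2) both sides depend only on $hU$, so it is bijective for all $U\in\mathcal U$. Applying this to $U$ and to $U[1]$ shows that the fibre lies in $\mathcal A$. It is a complex of projectives in degrees $[-d,0]$. $\square$

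Fix a presentation $C_0$ of $M$ and a map $\phi_0\colon C_0\to Q_0[d]$ as in Lemma 4.3. Let $A_0$ be its fibre, and put $K_0=H^{-d}C_0$.

**Lemma 4.4.** *An object $X\in\mathcal D^{\le0}$ lies in $\mathcal U$ if and only if $X\in A_0^{\perp_{>0}}$ and $H^j(X)I=0$ for all $j>-d$.*

*Proof.* Necessity follows from $A_0\in\mathcal A$ and $\mathcal U[1]\subseteq\mathcal U$.

For sufficiency, note that the two conditions are preserved by $[1]$ and by $h$, and that $X[d]\in\mathcal U$. By descending induction on the shift we may assume $X[1]\in\mathcal U$. Replacing $X$ by $hX$, we may also assume $X\in\mathcal E$. Since $\operatorname{Hom}(A_0,X[1])=0$, every morphism $C_0\to X[1]$ factors through $\phi_0$.

*Step 1: $\operatorname{Hom}(\mathcal M,X[1])=0$.* Given $\mu\colon M\to X[1]$, write its composite with $C_0\to M$ as $\beta\phi_0$, where $\beta$ corresponds to a map $Q_0\to bX$. This map kills $\phi_0(K_0)$ and $Q_0I$, whose sum is $Q_0$. So $\beta=0$. Then $\mu$ factors through $K_0[d+1]$, and hence vanishes.

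*Step 2.* Let $P$ be projective. Every morphism $P[d-1]\to X$ factors through $\overline P[d-1]$, since $I$ kills $bX$. By Step 1 and Lemma 3.1, it then factors through $T_P$. It follows that every morphism
$$Y=C_0^{(\kappa)}\oplus P[d]\longrightarrow X[1]$$
factors through an object of $\mathcal U[1]$.

*Step 3.* Each object of $\mathcal T$ lies in $M^{(\kappa)}*\mathcal T[1]$ for some $\kappa$, as one sees by adding a complementary summand. Hence each object of $\mathcal U=\mathcal N*\mathcal T$ lies in a class
$$P[d]*\mathcal N[1]*C_0^{(\kappa)}*\mathcal U[1]\subseteq\big(C_0^{(\kappa)}\oplus P[d]\big)*\mathcal U[1].$$
The inclusion uses $\operatorname{Hom}(C_0,\mathcal N[1])=0$.

Thus there is $g\colon Y\to X[1]$, with $Y$ as in Step 2, whose cone lies in $\mathcal U[1]$. Write $g=vu$ with $u\colon Y\to Z$ and $Z\in\mathcal U[1]$. The homotopy pushout $Z'$ of $g$ and $u$ lies in $Z*\operatorname{cone}(g)\subseteq\mathcal U[1]$. The pair $(1,v)$ induces a retraction of $X[1]\to Z'$. Hence $X\in\mathcal U$. $\square$

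**Lemma 4.5.** *Let $L$ be a finitely generated null left ideal. There is $A_L\in\mathcal A\cap\mathcal P^{[0,d]}$ such that, for all $X\in\mathcal D$,*
$$\operatorname{Hom}(A_L,X[1])=0\quad\Longrightarrow\quad(bX)L=0.$$

*Proof.* Write $L=\sum_{i=1}^nRx_i$, and let $P=R^n$ with basis $e_i$. Let $V$ be a presentation of $T_P$. Represent the approximation of Lemma 3.1 by a chain map $f\colon P[d-1]\to V$, and put $z_i=f(e_i)$.

By (4.1), $\sum z_ix_i=\partial(\sum u_ix_i)$ for some $u_i\in V^{-d}$. Replacing $z_i$ by $z_i-\partial u_i$ changes $f$ by a homotopy. So we may assume $\sum z_ix_i=0$.

The mapping cone $C$ of $f$ is a presentation of $M_P$, as comparison with the triangle of Lemma 3.1 shows. We have $C^{-d}=P\oplus V^{-d}$, and
$$k=\Big(\sum e_ix_i,\,0\Big)\in K=H^{-d}C.$$
The kernel of $P\to bV$ is $PI$, so $K\subseteq PI\oplus V^{-d}$. Hence $\widetilde K\subseteq0\oplus\overline{V^{-d}}$.

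Add a summand $F[d]$ to $V$ and choose $\phi$ as in Lemma 4.3(b). By the last inclusion, we may redefine $\phi$ to be zero on $P$ without changing the map induced on $\widetilde K$. Let $A_L$ be the fibre of this $\phi$. It lies in $\mathcal A\cap\mathcal P^{[0,d]}$ by Lemma 4.3(c). We have $A_L^{-d}=C^{-d}$, and $k$ is a cycle of $A_L$ because $\phi(k)=0$.

Let $y\in bX$. The $i$-th coordinate of $P$ and the element $y$ define a composite $A_L\to R[d]\to X[1]$. On $H^{-d}$ it sends $k$ to $yx_i$. If $\operatorname{Hom}(A_L,X[1])=0$, then $yx_i=0$ for all $y$ and $i$. $\square$

**Proof of Theorem C.**

*Sufficiency.* Since $M$ is finendo, (F) holds. Put
$$\mathcal G=\{R,A_0\}\cup\{A_L:L\text{ a finitely generated null left ideal}\}\subseteq\mathcal A.$$
Then $\mathcal U\subseteq\mathcal G^{\perp_{>0}}$. Conversely, let $X\in\mathcal G^{\perp_{>0}}$. Lemma 4.5, applied to $X[i]$ for $i\ge0$, shows that each $H^jX$ with $j>-d$ is killed by every finitely generated null left ideal. By hypothesis it is killed by $I$. So $X\in\mathcal U$ by Lemma 4.4.

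Thus $\mathcal U=\mathcal G^{\perp_{>0}}$. By Lemma 4.1, Proposition 2.3 and Remark 3.3, $\operatorname{Add}M$ is AIR tilting.

*Necessity.* Let $\operatorname{Add}M=\Phi(\mathcal S)$. Then $M$ is quasi-tilting, and $\mathcal T=\mathcal S^{\perp_{>0}}\cap\mathcal E$ is closed under products. Take a triangle $U\to S\xrightarrow{g}R[d]\to U[1]$ with $S\in\mathcal S$ and $U\in\mathcal U$.

Let $x\in I$. Since $I$ kills $bU$, there is a cycle $k\in S^{-d}$ with $g(k)=x$. Put
$$L=\{\psi(k):\psi\in\operatorname{Hom}_R(S^{-d},R)\}.$$
This left ideal contains $x$. By the dual basis lemma it is finitely generated and $k\in S^{-d}L$.

Let $V$ be a presentation of an object of $\mathcal T$, let $z\in Z^{-d+1}(V)$, and let $\psi\colon S^{-d}\to R$. The map $s\mapsto z\psi(s)$ defines a chain map $S\to V[1]$. It is null-homotopic, because $V\in\mathcal U$. Evaluating a homotopy at the cycle $k$ gives $z\psi(k)=\partial t(k)$ for some $t\colon S^{-d}\to V^{-d}$. As $t(k)\in V^{-d}L$, condition (4.1) holds. So $L$ is null.

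The last assertion of the theorem follows from Lemma 4.2. $\square$

## 5. Commutative rings

We use two known results.

- **Finite type** (Marks–Vitória [MV, Theorem 3.6]). If $S$ is a bounded complex of projectives over a ring and $\operatorname{Add}S$ is silting, then $S^{\perp_{>0}}=\Sigma^{\perp_{>0}}$ for a set $\Sigma$ of perfect complexes.
- **McCoy's theorem.** Over a nonzero commutative ring, a finite homogeneous linear system in $n$ unknowns whose $n\times n$ minors all vanish has a nonzero solution.

The second has the following consequence. If $N$ is finitely presented with zeroth Fitting ideal $J$, then
$$W\otimes N=0\quad\Longrightarrow\quad W=WJ.\tag{5.1}$$
Indeed, if $W\ne WJ$, the character module $W^+=\operatorname{Hom}_{\mathbb Z}(W,\mathbb Q/\mathbb Z)$ contains a nonzero element $w$ killed by $J$. McCoy's theorem over $R/\operatorname{ann}w$ gives $\operatorname{Hom}(N,Rw)\ne0$. Hence $(W\otimes N)^+=\operatorname{Hom}(N,W^+)\ne0$.

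**Proof of Theorem D, (2)⇒(1).** Let $M$ be finendo quasi-tilting. By Theorem C it suffices to show that $Rx$ is null for each $x\in I$.

The class $\mathcal U=\mathcal U_{\mathcal M}$ is intermediate and closed under coproducts, so (S2) gives $\mathcal U\otimes^{\mathbf L}_R\mathcal D^{\le0}\subseteq\mathcal U$. Let $\overline{\mathcal U}\subseteq D(\operatorname{Mod}\overline R)$ consist of the complexes whose restriction to $R$ lies in $\mathcal U$. It is closed under coproducts. By Lemma 4.4 and adjunction,
$$\overline{\mathcal U}=\{\overline R,\ A_0\otimes_R\overline R\}^{\perp_{>0}}.$$
By Lemma 4.1 and finite type, there is a set $\Sigma$ of perfect $\overline R$-complexes with
$$\overline{\mathcal U}=\{X:X\otimes^{\mathbf L}_{\overline R}\sigma^*\in D^{\le0}\text{ for all }\sigma\in\Sigma\},\qquad\sigma^*=\mathbf R\!\operatorname{Hom}_{\overline R}(\sigma,\overline R).$$
As $\overline R[d]\in\overline{\mathcal U}$, we have $\sigma^*\in D^{\le d}$. So $N_\sigma=H^d(\sigma^*)$ is finitely presented over $\overline R$. Let $J_\sigma\subseteq\overline R$ be its zeroth Fitting ideal.

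Fix $x\in I$ and put $\mathfrak a=\operatorname{ann}(x)+I$. We claim that for each prime $\mathfrak p\supseteq\mathfrak a$, the ideal $\mathfrak p/I$ contains some $J_\sigma$.

Otherwise all $(N_\sigma)_{\mathfrak p}$ vanish, and $\overline R_{\mathfrak p}[d-1]\in\mathcal T$. Taking coproducts and quotients, $N[d-1]\in\mathcal T$ for every $\overline R_{\mathfrak p}$-module $N$. The module $(R/I^2)_{\mathfrak p}$ is an extension of two such modules, so it is killed by $I$. Thus $I_{\mathfrak p}$ is a proper idempotent ideal, and $I_{\mathfrak p}=0$ by (2). This contradicts $\operatorname{ann}(x)\subseteq\mathfrak p$.

It follows that some finite product of ideals $J_\sigma$, possibly the empty product, lies in $\mathfrak a/I$. If not, since the $J_\sigma$ are finitely generated, Zorn's lemma gives an ideal maximal among those containing $\mathfrak a/I$ and no such product. This ideal is prime, contradicting the claim.

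Now let $T\in\mathcal T$ and $Y=T\otimes^{\mathbf L}_RRx\in\mathcal U$. Suppose $Y\notin\mathcal N$, and let $W=H^jY$, with $j>-d$, be its top nonzero cohomology. It is killed by $\operatorname{ann}(x)$ and by $I$, hence by $\mathfrak a$.

The complex $Y\otimes^{\mathbf L}_R\overline R$ lies in $\overline{\mathcal U}$ and has top cohomology $W$ in degree $j$. Tensoring it with $\sigma^*$ and taking cohomology in degree $j+d>0$ gives $W\otimes_{\overline R}N_\sigma=0$. By (5.1), $W=WJ_\sigma$ for every $\sigma$. Hence $W=W\mathfrak a=0$, a contradiction. So $Y\in\mathcal N$, and $Rx$ is null.

**(1)⇒(2).** Suppose $I'$ is a nonzero proper idempotent ideal of $R_{\mathfrak p}$. Let $\mathfrak i$ be its preimage in $R$, and put $R'=R/\mathfrak i\subseteq R_{\mathfrak p}/I'$. Every $s\notin\mathfrak p$ is a non-zero-divisor on $R'$.

Let $\mathcal T_1$ be the class of $R'$-modules divisible by all $s\notin\mathfrak p$. It is the $\operatorname{Ext}^1_{R'}$-orthogonal of the finitely presented modules $R'/sR'$, which have projective dimension at most one. It is therefore a 1-tilting class [GT]. So there is an $R'$-module $M_1$ with $\operatorname{Gen}M_1=\operatorname{Pres}M_1=\mathcal T_1$ and $\operatorname{Ext}^1_{R'}(M_1,\mathcal T_1)=0$.

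Let $E$ be an extension in $\operatorname{Mod}R$ of two modules in $\mathcal T_1$. It is killed by $\mathfrak i^2$ and divisible by all $s\notin\mathfrak p$. For $x\in\mathfrak i$, choose such an $s$ with $sx\in\mathfrak i^2$. Then $Ex=Esx=0$, so $E$ is an $R'$-module. Hence $\operatorname{Ext}^1_R(M_1,\mathcal T_1)=0$.

Put $M=M_1[d-1]$. By (2.1) and the inclusion $\operatorname{Fac}_d\mathcal M\subseteq\mathcal M*\mathcal N$,
$$\operatorname{Fac}_d\mathcal M=\operatorname{Fac}_{d+1}\mathcal M=\mathcal T_1[d-1].$$
So $M$ is finendo quasi-tilting. Its ideal $I$ equals $\mathfrak i$, since $R_{\mathfrak p}/I'\in\mathcal T_1$.

The residue field $k(\mathfrak p)$ lies in $\mathcal T_1$. A finitely generated null ideal $L$ therefore satisfies $k(\mathfrak p)\otimes L=0$, and so $L_{\mathfrak p}=0$ by Nakayama's lemma. But $I_{\mathfrak p}=I'\ne0$. By Theorem C, $\operatorname{Add}M$ is not AIR tilting. $\square$

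## 6. Idempotent ideals

**Proof of Corollary E.** The "if" part is [ABP, Theorem A].

Conversely, suppose $R/I$ is silting. Apply Theorem C with $d=1$ and $\mathcal T=\operatorname{Mod}R/I$. A left ideal $L$ is null exactly when $L=IL$. So every finite subset of $I$ lies in a finitely generated left ideal $L$ with $L=IL$. We now build projective modules by Whitehead's method [Wh].

*Claim.* Let $a\colon F\to F'$ be a map of finitely generated free modules with image in $F'I$. Then $a=gk$, where $k\colon F\to F''$ has finitely generated free target, and $a'k=k$ for some endomorphism $a'$ of $F''$ with image in $F''I$.

By taking direct sums we may assume $F=R$. Choose $L=\sum_{i=1}^nRx_i$ with $L=IL$ containing the coordinates of $a(1)$. Define $k\colon R\to R^n$ by $k(1)=(x_i)$. The coordinates of $a(1)$ are left linear combinations of the $x_i$, which gives $g$. The equality $L=IL$ gives $a'$. This proves the claim.

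Let $x\in I$, and start with $a_0\colon F_0=R\to R$, $1\mapsto x$. The claim gives inductively maps $k_n\colon F_n\to F_{n+1}$ and $g_n\colon F_{n+1}\to F_n$ with
$$a_n=g_nk_n,\qquad a_n(F_n)\subseteq F_nI,\qquad k_n=a_{n+1}k_n=g_{n+1}k_{n+1}k_n.$$
Put $P_x=\varinjlim(F_n,k_n)$. By the last identity, $k_n$ factors through $k_m\cdots k_n$ for all $m\ge n$. So the inverse system $\operatorname{Hom}(F_n,N)$ is Mittag-Leffler for every module $N$. Hence
$$\operatorname{Ext}^1(P_x,N)={\varprojlim}^1\operatorname{Hom}(F_n,N)=0,$$
and $P_x$ is projective.

Since $k_n(F_n)\subseteq F_{n+1}I$, we have $P_x=P_xI$, so the trace of $P_x$ lies in $I$. The maps $g_0\cdots g_nk_n\colon F_n\to R$ are compatible. They define a map $P_x\to R$ whose image contains $x$. Therefore $I$ is the trace of $\bigoplus_{x\in I}P_x$. $\square$
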